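\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dc}{d_{\mathrm{convex}}}
\newcommand{\tD}{\tilde{\Delta}_i}
\newcommand{\ssum}{\sum\nolimits_{*}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of a Berry--Esseen bound in the convex distance]{Functionals of binomial processes in the convex distance:\\ a short proof of the Kasprzak--Peccati bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

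\begin{abstract}
Kasprzak and Peccati (2023) bounded the convex distance between a vector-valued functional of independent random elements and a Gaussian vector by means of difference operators. We give a short, self-contained proof of their theorem. It rests on a pointwise inequality: for the Hessian of a smoothed indicator, the error of the trapezoidal rule along a segment is controlled by the values of one weight at the two endpoints. The proof also gives more. The prefactor $541d^4$ becomes $86d$, two of the five error terms disappear, and a variant of the bound needs only fourth moments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $W=f(X_1,\dots,X_n)$ be a centred $\R^d$-valued function of independent random elements, and let $N_\Sigma$ be a centred Gaussian vector with invertible covariance $\Sigma$. The main theorem of Kasprzak and Peccati \cite[Theorem 2.2]{KP} is the following bound on the {\bf convex distance}:
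\begin{equation}\label{e:KP}
\dc(W,N_\Sigma)\le 541\,d^4\max\{1,\|\Sigma^{-1}\|_{op}^2\}\,\max\{\gamma_0,\gamma_1,\gamma_2,\gamma_3,\gamma_4\}.
\end{equation}
The parameters $\gamma_l$, recalled in Section \ref{s:main}, measure how $W$ changes when some of its arguments are resampled. The purpose of this note is to prove \eqref{e:KP} in a simpler way.

The proof in \cite{KP} applies {\bf Stein's method} to the smoothed indicator of a convex set $K$. It has two difficult parts.
\begin{enumerate}
\item[(i)] The term containing $\gamma_0$ is handled by importing an estimate of Schulte and Yukich \cite[Proposition 2.3]{SY} on the second moment of the Hessian of the solution to Stein's equation.
\item[(ii)] The Taylor remainder leads to the event that $W$ is closer to $\partial K$ than the length of an increment. This event ties the position of $W$ to the increment. The two are separated by integrating over an auxiliary level and estimating the variances of a continuum of truncated sums.
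\end{enumerate}

We replace both parts by Lemma \ref{l:weight}. Let $v$ be the Gaussian smoothing of $\one_K$ at scale $s$. The lemma provides an explicit {\bf weight} $w$, decaying away from $\partial K$, which dominates $\nabla^2v$ and satisfies
\begin{equation}\label{e:idea}
\Big\|\nabla v(x)-\nabla v(x-y)-\frac{\nabla^2v(x)+\nabla^2v(x-y)}{2}\,y\Big\|
\le \min\Big\{\|y\|,\frac{\|y\|^3}{s^2}\Big\}\big(w(x)+w(x-y)\big).
\end{equation}
On the right-hand side the increment is already separated from the position. Moreover, only the endpoints of the segment appear, even if the segment crosses $\partial K$, and in our application these endpoints are exchangeable. The entire remainder is therefore at most $\E[S\,w(W)]$ for a single real random variable $S$, whose mean and variance take a few lines to bound.

No lemma of \cite{KP} or \cite{SY} is used. Besides calculus and elementary convexity, we need only the Efron--Stein inequality, the orthogonality of Hermite polynomials and Mehler's formula.

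\subsection{Structure of the paper}
Section \ref{ss:notation} fixes the notation. Section \ref{s:main} states the results and compares them with earlier work. The proofs are in Section \ref{s:proofs}.

\subsection{Setup and notation}\label{ss:notation}
\underline{\it Standard conventions.} We write $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_{H.S.}$ for the Euclidean, operator and Hilbert--Schmidt norms, and $\nabla^kv$ for the tensor of $k$-th partial derivatives of $v$. The vector $Z$ is standard Gaussian in $\R^d$, has density $\varphi$, and is independent of all other random objects. We put $[n]:=\{1,\dots,n\}$.

\smallskip
\noindent\underline{\it Convex distance.} All convex sets are assumed to be Borel, and
\[
\dc(U,V):=\sup_{K\subset\R^d\text{ convex}}|\P(U\in K)-\P(V\in K)|.
\]
For a convex set $K\ne\emptyset,\R^d$, the {\bf signed distance} to $\partial K$ is
\[
\rho(x)=\rho_K(x):=\max_{\|u\|=1}\ \inf_{y\in K}\,\langle u,x-y\rangle ,
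\]
where the maximum is attained by upper semicontinuity. Clearly $\rho\le0$ on $K$, and $\rho\ge0$ off $K$ by the separation theorem. As a maximum of affine functions with unit gradients, $\rho$ is convex and $1$-Lipschitz, and $\|\nabla\rho\|=1$ almost everywhere.

\smallskip
\noindent\underline{\it Difference operators.} Let $X=(X_1,\dots,X_n)$ have independent coordinates in a measurable space $\mathcal X$, and let $X',\tilde X$ be copies of $X$, the three vectors being independent. Let $f:\mathcal X^n\to\R^d$ be measurable, and assume that $W:=f(X)$ is centred and square-integrable. For $A\subset[n]$, the vector $X^A$ is obtained from $X$ by replacing $X_i$ with $X_i'$ for every $i\in A$. For $j\notin A$, set
\[
\Delta_jf(X^A):=f(X^A)-f(X^{A\cup\{j\}}),\qquad k_{n,A}:=\frac{1}{\binom{n}{|A|}(n-|A|)};
\]
the case $A=\emptyset$ defines $\Delta_jf(X)$. We shall use the abbreviations
\[
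\ssum:=\sum_{A\subsetneq[n]}k_{n,A}\sum_{j\notin A},\qquad D:=\Delta_jf(X),\qquad G:=\Delta_jf(X^A),\qquad T:=\frac12\ssum DG^{\mathbf T},
\]
so that $D$ and $G$ depend on the summation indices. Finally, if $U$ is a function of $(X,X')$, then $\tD U$ is $U$ minus the same function with $X_i$ replaced by $\tilde X_i$.

The next lemma contains all that we need to know about these operators. It is essentially due to Chatterjee \cite{Ch}.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(a)] $\sum_{A\not\ni j}k_{n,A}=1$ for every $j$, and $\ssum G=f(X)-f(X')$.
\item[(b)] For $j\notin A$, the vector $G$ has the law of $D$, and $(W,D,G)$ has the law of $(W-D,-D,-G)$.
\item[(c)] If $U$ is a real square-integrable function of $(X,X')$, then $\Var(\E[U|X])\le\frac12\sum_{i=1}^n\E(\tD U)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $k_{n,A}$ is the probability that $A$ is the set of predecessors of $j$ in a uniformly random ordering of $[n]$. Telescope $f(X)-f(X')$ along such an ordering and average. (b) Exchange $X_i$ with $X_i'$ for all $i\in A$ to get the first claim, and $X_j$ with $X_j'$ to get the second. (c) For $U_0:=\E[U|X]$, the Efron--Stein inequality \cite{St} reads $\Var U_0\le\frac12\sum_i\E(\tD U_0)^2$. Since $\tD U_0=\E[\tD U|X,\tilde X]$, Jensen's inequality gives the claim.
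\end{proof}

\section{Main results}\label{s:main}

\subsection{General estimates}
Fix a positive definite $d\times d$ matrix $\Sigma$ and write $\lambda:=\|\Sigma^{-1}\|_{op}$. The first three parameters in \eqref{e:KP} are
\[
\gamma_0:=\big(\E\|\E[T|X]-\Sigma\|_{H.S.}^2\big)^{1/2},\qquad
\gamma_1:=\sum_{j=1}^n\E\|\Delta_jf(X)\|^3,\qquad
\gamma_2:=\Big(\sum_{j=1}^n\E\|\Delta_jf(X)\|^4\Big)^{1/2}.
\]
For the other two, put $M_{p,i}:=(\|D\|^p+\|\tD D\|^p)^{1/2}$ and
\begin{align*}
Q_{0,i}&:=\one_{\{\tD D\ne0\}}\|G\|\,\|D\|, & Q_{1,i}&:=\|\tD G\|\,\|D\|,\\
Q_{2,i}&:=\|G\|\,\|\tD D\|, & Q_{3,i}&:=\|\tD G\|\,\|\tD D\|.
\end{align*}
The definitions of $\gamma_3$ and $\gamma_4$ in \cite{KP} then read, for $p=1,2$,
\begin{equation}\label{e:gamma}
\gamma_{p+2}^{\,p+2}:=\sum_{i=1}^n\E\bigg[\frac32\Big(\ssum M_{p,i}Q_{0,i}\Big)^2+\frac92\Big(1+\frac1p\Big)\sum_{l=1}^3\Big(\ssum M_{p,i}Q_{l,i}\Big)^2\bigg].
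\end{equation}

\begin{theorem}\label{t:main}
If $\E\|\Delta_jf(X)\|^6<\infty$ for all $j\in[n]$, then
\begin{equation}\label{e:main}
\dc(W,N_\Sigma)\le 36\sqrt d\,\lambda\,\gamma_0+40\,d\,\lambda\,\gamma_2+10\sqrt d\,\lambda^{3/4}\gamma_4 .
\end{equation}
The right-hand side is at most $86\,d\max\{1,\lambda\}\max\{\gamma_0,\gamma_2,\gamma_4\}$. In particular, \eqref{e:KP} holds.
\end{theorem}

The assumptions of Theorem \ref{t:main} are exactly those of \cite[Theorem 2.2]{KP}.

\subsection{A bound under fourth moments}
It is remarked in \cite[Section 2.3]{KP} that the sixth moment assumption could be relaxed through a much longer argument. In our proof it suffices to change one estimate. Define
\[
\theta^2:=\sum_{i=1}^n\E\Big(\ssum(Q_{1,i}+Q_{2,i}+Q_{3,i})\Big)^2,
\]
which is finite as soon as $\gamma_2$ is.

\begin{theorem}\label{t:four}
If $\E\|\Delta_jf(X)\|^4<\infty$ for all $j\in[n]$, then
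\[
\dc(W,N_\Sigma)\le 36\sqrt d\,\lambda\,(\gamma_0+3\theta)+40\,d\,\lambda\,\gamma_2 .
\]
\end{theorem}

\begin{example}
Let $W=n^{-1/2}\sum_iX_i$, with $X_i$ i.i.d., centred, with covariance $\Sigma$ and finite fourth moment. Then $G=D=n^{-1/2}(X_j-X_j')$ and $\tD D=\one_{\{i=j\}}n^{-1/2}(X_j-\tilde X_j)$. Hence $\gamma_0\le\gamma_2/2$, $\theta\le3\gamma_2$ and $\gamma_2^2\le16\,\E\|X_1\|^4/n$. Theorem \ref{t:four} gives
$\dc(W,N_\Sigma)\le664\,d\,\lambda\,(\E\|X_1\|^4/n)^{1/2}$, which has the optimal order in $n$.
\end{example}

\subsection{Literature review}
For $d=1$, bounds involving $T$ were introduced by Chatterjee \cite{Ch} and carried over to the Kolmogorov distance by Lachi\`eze-Rey and Peccati \cite{LRP}. The works closest to ours are \cite{KP} and its model on the Poisson space \cite{SY}; we know of no other proof of \eqref{e:KP}. We keep two ideas from these papers. One is the recursion, in which the probability that $W$ lies near $\partial K$ is bounded through the unknown distance itself. The other is to split the remainder into a mean and a fluctuation, and to bound the latter by a Poincar\'e-type inequality.

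Several other ingredients are also known. The interpolation in Step 1 is the generator approach of Barbour \cite{Bar} and G\"otze \cite{Go}, and the smoothing argument there is classical \cite{BR,Go}. So is Lemma \ref{l:shell}, in which Ball \cite{Ball} showed that $\sqrt d$ may be replaced by $4d^{1/4}$; our proof of it adapts an integration by parts of Chen and Fang \cite{CF}. Hermite orthogonality is used to bound Gaussian derivatives in \cite[Lemma 4.3]{FR}. The trapezoidal rule is a way of writing the symmetry argument of Fang and Koike \cite{FK21,FK20}, a version of which also appears in \cite{KP}. Cai, Yang and Zhang \cite{CYZ} remove a logarithmic factor by separating small from large increments at the smoothing scale, as we do. What we add is the endpoint inequality \eqref{e:idea}, and the observation that one weight controls both (i) and (ii).

The bounds of \cite{CYZ} concern an independent sum plus a remainder, and are expressed through other parameters. For independent sums, bounds with dimension-free constants are given in the recent preprints \cite{Ling,Zh}. In that case they are sharper than ours, and we do not claim that the powers of $d$ in \eqref{e:main} are optimal.

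\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

\subsubsection{Introduction}
Replace $(f,\Sigma)$ by $(\Sigma^{-1/2}f,I)$. The convex distance is unchanged, $T-\Sigma$ becomes $\Sigma^{-1/2}(T-\Sigma)\Sigma^{-1/2}$, and the norm of each difference is multiplied by at most $\lambda^{1/2}$. Thus $\gamma_0,\gamma_2,\gamma_4$ are multiplied by at most $\lambda,\lambda,\lambda^{3/4}$, and we may assume that $\Sigma=I$. Put
\[
\delta:=\dc(W,Z),\qquad \varepsilon:=\frac{\delta}{12d},
\]
and assume, as we may, that $\delta>0$. For $K$ convex and $s>0$, define
\[
v_{K,s}(x):=\P(x+sZ\in K),\qquad \cL v(x):=\tr\nabla^2v(x)-\langle x,\nabla v(x)\rangle .
\]
Step 1 reduces the theorem to a bound on $\E\cL v_{K,s}(W)$ for $s\ge\varepsilon$, and Steps 2 and 3 prove that bound. The sets $K=\emptyset$ and $K=\R^d$, for which $v_{K,s}$ is constant, can be ignored.

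\subsubsection{Step 1 -- smoothing}
The two lemmas of this step are standard. We prove them for completeness.

\begin{lemma}\label{l:shell}
The random variable $\rho_K(Z)$ has a density bounded by $\sqrt d$.
\end{lemma}

\begin{proof}
Fix $a<b$ and let $\psi:=\min\{(\rho-a)_+,b-a\}$. Since $\rho$ is convex and $\psi\varphi\ge0$, we have $\int\langle\nabla\rho,\nabla(\psi\varphi)\rangle\,dx\le0$, as is seen by mollifying $\nabla\rho$ and integrating by parts. Almost everywhere, $\nabla(\psi\varphi)=(\one_{\{a<\rho<b\}}\nabla\rho-\psi x)\varphi$ and $\|\nabla\rho\|=1$. Therefore
\[
\P(a<\rho(Z)<b)\le\E\big[\psi(Z)\langle Z,\nabla\rho(Z)\rangle\big]\le(b-a)\,\E\|Z\|\le(b-a)\sqrt d.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:smooth}
If $B$ is continuous and $|\E\cL v_{K,s}(W)|\le B(s)$ for all convex $K$ and all $s\ge\varepsilon$, then
\[
\delta\le4J,\qquad\text{where}\quad J:=\int_\varepsilon^\infty B(s)\,\frac{s\,ds}{1+s^2}.
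\]
\end{lemma}

\begin{proof}
Let $\mu(C):=\P(W\in C)-\P(Z\in C)$. For a convex set $C$, let $C_0:=C/\sqrt{1+\varepsilon^2}$ and $u_s:=v_{\sqrt{1+s^2}\,C_0,\,s}$. By Mehler's formula, $u_s=e^{t\cL}\one_{C_0}$ with $t=\frac12\log(1+s^2)$. Hence $\partial_su_s=\frac{s}{1+s^2}\cL u_s$, and $u_s\to\P(Z\in C_0)$ pointwise as $s\to\infty$. The derivatives $\nabla u_s$ and $\nabla^2u_s$ are bounded uniformly in $s\ge\varepsilon$, so we may differentiate $\E u_s(W)$ under the expectation. This gives
\begin{equation}\label{e:interp}
|\E\mu(C-\varepsilon Z)|=|\E u_\varepsilon(W)-\P(Z\in C_0)|\le J.
\end{equation}

Now fix a convex set $K$ and let $r:=2\sqrt d\,\varepsilon$. By Lemma \ref{l:shell}, $\rho(Z)$ falls in any given interval of length $2r$ with probability at most $\delta/3$. The convex sets $C_\pm:=\{\rho\le\pm r\}$ satisfy, for $\|y\|<r$,
\[
\{\rho\le-2r\}\subset C_--y\subset K\subset C_+-y\subset\{\rho\le2r\},
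\]
and so $\pm\mu(C_\pm-y)\ge\pm\mu(K)-\delta/3$. For all other $y$ we have $\pm\mu(C_\pm-y)\ge-\delta$. Markov's inequality gives $q:=\P(\|\varepsilon Z\|<r)\ge3/4$, and \eqref{e:interp}, applied to $C_+$ and $C_-$, yields
\[
J\ge q\big(|\mu(K)|-\delta/3\big)-(1-q)\delta .
\]
Taking the supremum over $K$, we get $J\ge\frac34\cdot\frac23\delta-\frac14\delta=\frac14\delta$.
\end{proof}

\subsubsection{Step 2 -- the weight}
Fix a convex set $K$ and $s\ge\varepsilon$. Write $v:=v_{K,s}$ and define
\begin{gather*}
w(x):=\min\Big\{\frac1{s^2},\frac{4d}{\rho(x)^2}\Big\},\qquad m(r):=\min\Big\{r,\frac{r^3}{s^2}\Big\},\\
R(x,y):=\nabla v(x)-\nabla v(x-y)-\tfrac12\big(\nabla^2v(x)+\nabla^2v(x-y)\big)y .
\end{gather*}

\begin{lemma}\label{l:weight}
For all $x,y\in\R^d$ and $k\ge1$,
\begin{enumerate}
\item[(a)] $\|\nabla^kv(x)\|_{H.S.}\le\frac12\sqrt{k!}\,s^{2-k}\,w(x)$;
\item[(b)] $\|R(x,y)\|\le m(\|y\|)\,\big(w(x)+w(x-y)\big)$;
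\item[(c)] $\E w(W)\le32d\,s^{-1}$ and $\E w(W)^2\le32d\,s^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The indicator $\xi:=\one_K(x+sZ)$ equals $\one_K(x)$ unless $s\|Z\|\ge|\rho(x)|$. Since $\E\|Z\|^4\le3d^2$, Markov's inequality gives
\[
\Var\xi\le\min\Big\{\frac14,\frac{3d^2s^4}{\rho(x)^4}\Big\}\le\frac{s^4w(x)^2}{4}.
\]
The Hermite polynomials $H_\alpha:=(-1)^{|\alpha|}\partial^\alpha\varphi/\varphi$, indexed by multi-indices $\alpha\ne0$, are centred and orthogonal, with $\E H_\alpha(Z)^2=\alpha!$. Differentiating the Gaussian kernel shows that $s^{|\alpha|}\partial^\alpha v(x)=\E[\xi H_\alpha(Z)]$. The claim follows from Bessel's inequality:
\[
s^{2k}\|\nabla^kv(x)\|_{H.S.}^2=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\big(\E[\xi H_\alpha(Z)]\big)^2\le k!\,\Var\xi .
\]

(b) If $\|y\|\ge s$, bound the four terms of $R$ separately. By (a),
\[
\|R(x,y)\|\le\Big(\frac s2+\frac{\|y\|}{2\sqrt2}\Big)\big(w(x)+w(x-y)\big)\le\|y\|\big(w(x)+w(x-y)\big).
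\]
If $\|y\|<s$, then $w\le4w(x)$ on the segment from $x$ to $x-y$, because $w^{-1/2}=\max\{s,|\rho|/(2\sqrt d)\}$ is $\frac12$-Lipschitz and at least $s$. With $g(t):=\nabla^2v(x-ty)\,y$, we have
\[
R(x,y)=\int_0^1g(t)\,dt-\frac{g(0)+g(1)}2=-\frac12\int_0^1t(1-t)\,g''(t)\,dt .
\]
So (a) with $k=4$ gives $\|R(x,y)\|\le\frac{4\sqrt6}{12}\,s^{-2}\|y\|^3w(x)\le m(\|y\|)\,w(x)$.

(c) For $0<t<s^{-2}$, the set $\{w\ge t\}$ has the form $\{\rho\le c\}\setminus\{\rho<-c\}$, a difference of two nested convex sets. Hence $\P(w(W)\ge t)\le\P(w(Z)\ge t)+2\delta$. Integrating in $t$, and using Lemma \ref{l:shell} and $\delta\le12ds$, we find
\[
\E w(W)\le\sqrt d\int_\R\min\Big\{\frac1{s^2},\frac{4d}{z^2}\Big\}dz+\frac{2\delta}{s^2}=\frac{8d}{s}+\frac{2\delta}{s^2}\le\frac{32d}{s}.
\]
The second bound follows from $w\le s^{-2}$.
\end{proof}

\subsubsection{Step 3 -- an upper bound on the generator}
Since $f(X')$ is centred and independent of $W$, Lemma \ref{l:basic}(a) gives $\E\langle W,\nabla v(W)\rangle=\ssum\E\langle G,\nabla v(W)\rangle$. By Lemma \ref{l:basic}(b),
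\[
\E\langle G,R(W,D)\rangle=2\,\E\langle G,\nabla v(W)\rangle-\E\langle G,\nabla^2v(W)D\rangle .
\]
Together, these two identities yield
\[
\E\cL v(W)=\E\big\langle I-\E[T|X],\nabla^2v(W)\big\rangle_{H.S.}-\frac12\ssum\E\langle G,R(W,D)\rangle .
\]
We bound the first term by the Cauchy--Schwarz inequality and Lemma \ref{l:weight}(a),(c). To the second we apply Lemma \ref{l:weight}(b); the contributions of $w(W)$ and $w(W-D)$ are equal, again by Lemma \ref{l:basic}(b). Thus
\begin{equation}\label{e:gen}
|\E\cL v(W)|\le\frac{4\sqrt d\,\gamma_0}{s^{3/2}}+\E[S\,w(W)],\qquad S:=\ssum\|G\|\,m(\|D\|).
\end{equation}

The variable $S\le\ssum\|G\|\|D\|$ is square-integrable. By H\"older's inequality and Lemma \ref{l:basic}(a),(b), its mean satisfies $\E S\le s^{-2}\ssum\E[\|G\|\|D\|^3]\le s^{-2}\gamma_2^2$. Let $\sigma^2:=\Var(\E[S|X])$. Since $w(W)$ is a function of $X$, the Cauchy--Schwarz inequality and Lemma \ref{l:weight}(c) give
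\begin{equation}\label{e:split}
\E[S\,w(W)]=\E S\;\E w(W)+\E\big[(\E[S|X]-\E S)\,w(W)\big]\le\frac{32d\,\gamma_2^2}{s^3}+\sigma\sqrt{\E w(W)^2}.
\end{equation}

It remains to bound $\sigma$. We have $m(0)=0$ and $0\le m'(r)\le3\min\{1,r/s\}$ for $r\ne s$. Replacing $X_i$ by $\tilde X_i$ turns $D$ and $G$ into $\tilde D:=D-\tD D$ and $\tilde G:=G-\tD G$. Both $\|D\|$ and $\|\tilde D\|$ are at most $\sqrt2M_{2,i}$, so
\begin{align}
|\tD S|&\le\ssum\Big(\|\tD G\|\,m(\|D\|)+\|\tilde G\|\,\big|m(\|D\|)-m(\|\tilde D\|)\big|\Big)\notag\\
&\le3\ssum\min\Big\{1,\frac{\sqrt2M_{2,i}}{s}\Big\}(Q_{1,i}+Q_{2,i}+Q_{3,i}).\label{e:diff}
\end{align}
Keeping the second entry of the minimum, we deduce from Lemma \ref{l:basic}(c) and \eqref{e:gamma} that
\[
\sigma^2\le\frac{27}{s^2}\sum_{i=1}^n\sum_{l=1}^3\E\Big(\ssum M_{2,i}Q_{l,i}\Big)^2\le\frac{4\gamma_4^4}{s^2}.
\]
Since $w\le s^{-2}$, the estimates \eqref{e:gen} and \eqref{e:split} now show that, for all convex $K$ and $s\ge\varepsilon$,
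\begin{equation}\label{e:B}
|\E\cL v_{K,s}(W)|\le\frac{4\sqrt d\,\gamma_0}{s^{3/2}}+\frac{32d\,\gamma_2^2+2\gamma_4^2}{s^3}.
\end{equation}

\subsubsection{Step 4 -- concluding argument}
Insert \eqref{e:B} into Lemma \ref{l:smooth}. Since
\[
\int_0^\infty\frac{ds}{\sqrt s\,(1+s^2)}=\frac\pi{\sqrt2}<\frac94\qquad\text{and}\qquad\int_\varepsilon^\infty\frac{ds}{s^2}=\frac{12d}{\delta},
\]
we obtain, with $b:=40\,d\,\gamma_2+10\sqrt d\,\gamma_4$,
\[
\delta\le36\sqrt d\,\gamma_0+\frac{1536\,d^2\gamma_2^2+96\,d\,\gamma_4^2}{\delta}\le36\sqrt d\,\gamma_0+\frac{b^2}{\delta}.
\]
Either $\delta\le b$ or $b^2/\delta\le b$. In both cases $\delta\le36\sqrt d\,\gamma_0+b$, which is \eqref{e:main}.\qed

\subsection{Proof of Theorem \ref{t:four}}
The reduction to $\Sigma=I$ multiplies $\theta$ by at most $\lambda$, and the argument up to \eqref{e:diff} uses only fourth moments. Keeping the first entry of the minimum in \eqref{e:diff} gives $\sigma^2\le\frac92\theta^2$. By Lemma \ref{l:weight}(c), the last term of \eqref{e:split} is then at most $12\sqrt d\,\theta s^{-3/2}$. Hence \eqref{e:B} holds with $(\gamma_0,\gamma_4)$ replaced by $(\gamma_0+3\theta,0)$, and Step 4 applies unchanged.\qed

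\begin{thebibliography}{CYZ26}

\bibitem[Bal93]{Ball}
K.~Ball.
The reverse isoperimetric problem for Gaussian measure.
{\em Discrete Comput. Geom.}, 10:411--420, 1993.

\bibitem[Bar90]{Bar}
A.~D. Barbour.
Stein's method for diffusion approximations.
{\em Probab. Theory Related Fields}, 84:297--322, 1990.

\bibitem[BR76]{BR}
R.~N. Bhattacharya and R.~Ranga Rao.
{\em Normal Approximation and Asymptotic Expansions}.
Wiley, New York, 1976.

\bibitem[CF11]{CF}
L.~H.~Y. Chen and X.~Fang.
Multivariate normal approximation by Stein's method: the concentration inequality approach.
arXiv:1111.4073, 2011.

\bibitem[Cha08]{Ch}
S.~Chatterjee.
A new method of normal approximation.
{\em Ann. Probab.}, 36:1584--1610, 2008.

\bibitem[CYZ26]{CYZ}
Z.-J. Cai, J.-C. Yang and Z.-S. Zhang.
Improved Berry--Esseen bounds for multivariate nonlinear statistics in convex distance.
arXiv:2610.10022, 2026.

\bibitem[FK20]{FK20}
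X.~Fang and Y.~Koike.
Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls.
arXiv:2009.00339, 2020.

\bibitem[FK21]{FK21}
X.~Fang and Y.~Koike.
High-dimensional central limit theorems by Stein's method.
{\em Ann. Appl. Probab.}, 31(4):1660--1686, 2021.

\bibitem[FR15]{FR}
X.~Fang and A.~R\"ollin.
Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics.
{\em Bernoulli}, 21(4):2157--2189, 2015.

\bibitem[G{\"o}t91]{Go}
F.~G\"otze.
On the rate of convergence in the multivariate CLT.
{\em Ann. Probab.}, 19(2):724--739, 1991.

\bibitem[KP23]{KP}
M.~J. Kasprzak and G.~Peccati.
Vector-valued statistics of binomial processes: Berry--Esseen bounds in the convex distance.
{\em Ann. Appl. Probab.}, 33(5):3449--3492, 2023.
Statements are quoted from arXiv:2203.13137.

\bibitem[Lin26]{Ling}
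Z.~Ling.
The multivariate Berry--Esseen theorem with an absolute constant.
arXiv:2611.02195, 2026.

\bibitem[LRP17]{LRP}
R.~Lachi\`eze-Rey and G.~Peccati.
New Berry--Esseen bounds for functionals of binomial point processes.
{\em Ann. Appl. Probab.}, 27(4):1992--2031, 2017.

\bibitem[Ste86]{St}
J.~M. Steele.
An Efron--Stein inequality for nonsymmetric statistics.
{\em Ann. Statist.}, 14(2):753--758, 1986.

\bibitem[SY19]{SY}
M.~Schulte and J.~E. Yukich.
Multivariate second order Poincar\'e inequalities for Poisson functionals.
{\em Electron. J. Probab.}, 24(130):1--42, 2019.

\bibitem[Zhi26]{Zh}
M.~Zhilova.
Sharp and explicit Berry--Esseen inequalities over convex sets.
arXiv:2611.13106, 2026.

\end{thebibliography}
\end{document}
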